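# The sharp Weyl law on conformally cusp manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golénia and Moroianu found the leading term of the eigenvalue counting function of the Hodge Laplacian on a conformally cusp manifold whose boundary has two consecutive vanishing Betti numbers. Under the same hypotheses we determine the counting function up to $O(\lambda^{(n-1)/2})$, and we show that this remainder is optimal. The volume may be infinite, and the metric may be incomplete or non-exact. We also remove the topological hypothesis in every case where the spectrum is discrete without it.

## 1. Introduction

Let $X$ be the interior of a compact connected manifold of dimension $n\ge2$ with boundary $M\neq\emptyset$. Let $1/y$ be a boundary defining function, and identify the end of $X$ with $(y_0,\infty)\times M$. A metric $g$ is *conformally cusp* if on the end
$$g=y^{-2p}g_0,\qquad g_0=a\,(dy-\alpha)^2+h,\qquad p>0 .$$
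Here the function $a>0$, the 1-form $\alpha$ and the metric $h$ on $M$ depend smoothly on $1/y$, up to $1/y=0$. The metric is complete if and only if $p\le1$, and has finite volume if and only if $p>1/n$. It is called *exact* if $a=1$ and $\alpha$ is exact at $1/y=0$.

Let $\Delta_k$ be the Friedrichs extension of the Hodge Laplacian on $k$-forms. Let $N(\lambda)$ be the number of its eigenvalues $\le\lambda$.

### Previous results

Golénia and Moroianu [GM, Theorem 1.2], building on [Mo], proved the following. If $b_k(M)=b_{k-1}(M)=0$, then the Laplacian on $k$-forms is essentially self-adjoint, its spectrum is discrete, and
$$N(\lambda)\sim C_1\lambda^{n/2},\qquad C_2\lambda^{n/2}\log\lambda,\qquad C_3\lambda^{1/(2p)}$$
for $p>1/n$, $p=1/n$ and $p<1/n$ respectively. No remainder estimate is given. Ponge's recent semiclassical versions [Po] are also of leading order. Gell-Redman and Swoboda [GS] proved Weyl asymptotics on incomplete cusp edge spaces under the Witt condition.

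The best remainder estimate I know for a range of exponents $p$ is due to Morame and Truc [MT]. They treat scalar magnetic Laplacians with discrete spectrum, for the separable metric $y^{-2p}(dy^2+h)$ with $h$ constant and $1/n<p\le1$. Their remainder is $O(\lambda^{(n-1)/2}\log\lambda)$ for $p\ge1/(n-1)$, and $O(\lambda^{1/(2p)})$ for $p<1/(n-1)$.

In related settings, Bonthonneau [Bo] obtained sharp remainders for the scalar Laplacian with exactly hyperbolic cusps. Ivrii [Iv, §3.2.2] obtained sharp remainders for Euclidean domains with thick cusps.

### New results

Setting $1/y=0$ in $a,\alpha,h$ gives a translation-invariant metric $g_\infty$ on $\mathbb R\times M$. Let $L_\infty$ be its Laplacian on $k$-forms. Let $L_\infty(\xi)$ be the operator on $M$ obtained by replacing $\partial_y$ with $i\xi$. With $r=\binom nk$ and $\omega_n$ the volume of the unit ball of $\mathbb R^n$, put
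$$W=\frac{r\,\omega_n}{(2\pi)^n},\qquad v=\operatorname{vol}_{g_\infty}([0,1]\times M),\qquad V=\lim_{R\to\infty}\Big(\operatorname{vol}_g\{y\le R\}-v\,\frac{R^{1-np}}{1-np}\Big).$$
If $p=1/n$, the last fraction is replaced by $\log R$. The limit exists because $d\mathrm{vol}_g=y^{-np}(1+O(1/y))\,d\mathrm{vol}_{g_\infty}$. For $p>1/n$ it equals $\operatorname{vol}_g X$.

When $L_\infty$ is strictly positive, put
$$Z(s)=\frac1{2\pi}\int_{\mathbb R}\operatorname{Tr}L_\infty(\xi)^{-s/2}\,d\xi,\qquad \operatorname{Re}s>n .$$
By Lemma 8 below, $Z$ continues meromorphically to $\operatorname{Re}s>n-2$ with a single pole, at which $Z(s)=\frac{nWv}{s-n}+Z_0+O(s-n)$. For exact metrics,
$$Z(s)=\frac{\Gamma(\frac{s-1}2)}{2\sqrt\pi\,\Gamma(\frac s2)}\sum_\mu\mu^{(1-s)/2},$$
where $\mu$ runs over the eigenvalues of $\Delta^M_k\oplus\Delta^M_{k-1}$.

**Theorem 1.** *Let $g$ be any conformally cusp metric.*

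*(a) Suppose $b_k(M)=b_{k-1}(M)=0$. If $p\ne1/n$, then*
$$N(\lambda)=WV\lambda^{n/2}+Z(1/p)\,\lambda^{1/(2p)}+O(\lambda^{(n-1)/2}),\tag{1}$$
*where the second term is omitted if $p>1/(n-1)$. If $p=1/n$, then*
$$N(\lambda)=\tfrac n2Wv\,\lambda^{n/2}\log\lambda+(WV-Wv+Z_0)\,\lambda^{n/2}+O(\lambda^{(n-1)/2}).\tag{2}$$

*(b) If $p>1$, then for every $M$ and $k$ the spectrum is discrete and $N(\lambda)=WV\lambda^{n/2}+O(\lambda^{(n-1)/2})$.*

*(c) In all other cases the spectrum is not discrete.*

So the remainder of closed manifolds holds whenever the spectrum is discrete, however large the leading exponent $1/(2p)$ is. Part (c) for exact metrics, and discreteness in (b) for the separable metric, are in [GM, Proposition 5.2].

**Theorem 2.** *(a) In cases (a) and (b) of Theorem 1, one can change $g$ inside any given coordinate ball so that the remainder is not $o(\lambda^{(n-1)/2})$.*

*(b) In case (a), if $p\le1$ and the periodic geodesics have measure zero in $S^*X$, the remainder is $o(\lambda^{(n-1)/2})$.*

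Theorem 1(a) is a case of a more general statement. A *cusp operator* is a finite sum $\sum A_j\partial_y^j$, where the $A_j$ are differential operators on $M$ that depend smoothly on $1/y$ up to $1/y=0$. Its *limit* is obtained by setting $1/y=0$.

Let $H$ be a non-negative differential operator on a Hermitian bundle of rank $r$ over $X$, with principal symbol $|\xi|_g^2\,\mathrm{Id}$. Call $H$ *admissible* if on the end it becomes $y^pLy^p$, with $L$ a cusp operator, under an isomorphism onto the pull-back of a Hermitian bundle on $M$. The isomorphism is required to be unitary from $L^2(d\mathrm{vol}_g)$ to $L^2(d\mathrm{vol}_{g_\infty})$. Write $L_\infty$ for the limit of $L$, and use the Friedrichs extension of $H$.

**Theorem 3.** *Let $H$ be admissible, and suppose that*
$$L_\infty\ge c>0\quad\text{on }L^2(\mathbb R\times M).\tag{F}$$
*Then $H$ has discrete spectrum, and its counting function satisfies (1) or (2).*

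This includes the operators of [MT]. If the ends have different exponents, the proof applies to each end and the contributions add. Theorem 3 removes the logarithm in [MT], turns their error $O(\lambda^{1/(2p)})$ into an explicit term, and covers all $p>0$ without separation of variables.

### Method

On a block $y\approx Y$ the natural frequency is $\tau=\sqrt\lambda\,Y^{-p}$. The local Weyl law has error $Y\tau^{n-1}$ there, and the main task is to remove the factor $Y$. We do this using the fact that translation in $y$ strictly increases the operator.

Localising and exploiting such monotonicity follows Ivrii's idea of microhyperbolicity [Iv]. The truncated complex translation in §3 adapts devices of Jensen–Mourre–Perry [JMP] and Dimassi–Sjöstrand [DS, Ch. 12]. No results from these three sources are used.

## 2. Standard tools

Write $\gamma_T(s)=T\gamma(Ts)$ and $\langle\tau\rangle=1+|\tau|$. Fix even real Schwartz functions $\rho,\beta$, with Fourier transforms supported in $[-1,1]$, such that
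$$\hat\rho=1\text{ near }0,\qquad \beta(s)\ge\int_{|u|\ge|s|}|\rho(u)|\,du .$$
To obtain $\beta$, convolve $s\mapsto\int_{|u|\ge|s|-1}|\rho|$ with an even non-negative Schwartz function that has this Fourier support and has integral at least $1$ over $[-1,1]$.

Let $P\ge0$ be a self-adjoint realisation of a second-order operator whose principal symbol is a Riemannian metric times the identity. For $\tau>0$, let $e_x(\tau;P)$ be the trace of the kernel of $1_{[0,\tau^2]}(P)$ at $(x,x)$, regarded as a density in $x$. Extend it to an odd function of $\tau$. For even Schwartz $\gamma$,
$$(\gamma*e_x)(\tau)=\operatorname{tr}F(\sqrt P)(x,x),\qquad F=\gamma*1_{[-\tau,\tau]}.\tag{3}$$

We use two classical facts. See [Hö, §§17.4–17.5], and [BGP, Ch. 2] for the Hadamard parametrix on bundles.

**(W1) Finite propagation speed.** Let $F$ be even and Schwartz with $\operatorname{supp}\hat F\subset[-T,T]$. If the ball $B(x,2T)$ is relatively compact, then $F(\sqrt P)(x,x)$ depends only on the coefficients of $P$ in that ball.

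**(W2) Short-time asymptotics.** For small $t_0>0$, every $J$, and $\tau\ge1$,
$$e_x(\tau)=c_0(x)\tau^n+O(\tau^{n-1}),\qquad (\rho_{t_0}*e_x)(\tau)=\sum_{j<J}c_j(x)\tau^{n-2j}+O(\tau^{n-2J}).$$
Here $c_0=W\,d\mathrm{vol}$, and each $c_j(x)$ is a universal smooth function of finitely many derivatives of the coefficients at $x$. The number $t_0$ and the constants are uniform when, on a coordinate ball of fixed size about $x$, the operator is uniformly elliptic with coefficients bounded in $C^\infty$.

If $f$ is non-decreasing and polynomially bounded, Fubini's theorem gives
$$|f(\tau)-\rho_T*f(\tau)|\le\int\beta(T(\tau-\sigma))\,df(\sigma)=T^{-1}(\beta_T*f)'(\tau).\tag{4}$$

Fix $\tau_0>0$. Call $m$ a *symbol of size $Y$* if $|m(\tau)|\le CY\langle\tau\rangle^n$ on $\mathbb R$, and $|m^{(j)}(\tau)|\le C_jY\tau^{n-j}$ for all $j$ and all $\tau\ge\tau_0/2$.

**Lemma 4.** *Let $m$ be a symbol of size $Y$, and let $\tau\ge\tau_0$ and $T\ge t_0$.*

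*(i) For every $K$, $\ |m-\rho_T*m|(\tau)\le C_KY\tau^n(T\tau)^{-K}$.*

*(ii) Suppose $m$ and $f$ are non-decreasing, $f$ is polynomially bounded, $\rho_T*f=\rho_T*m$ and $\beta_T*f=\beta_T*m$. Then $|f-m|(\tau)\le CY\tau^{n-1}/T$.*

*Proof.* For $K\ge n$ and all real $s$, $m(\tau-s)$ differs from its Taylor polynomial of degree $K-1$ at $s=0$ by at most $CY\tau^{n-K}|s|^K$. The moments of $\rho$ of positive order vanish, so (i) follows.

For (ii), split the integral at $|\sigma-\tau|=\tau/2$ to get $(\beta_T*m)'(\tau)\le CY\tau^{n-1}$. Then apply (4) to $f$ and to $m$. ∎

## 3. A comparison operator with a smooth counting function

In §§3–4, $H$ is admissible and satisfies (F). The parameter $Y$ is large, $z=y/Y$, and all constants are independent of $Y$ and $\tau$. Sobolev norms on $\mathbb R\times M$ are translation invariant.

Fix three real functions of $z$:

- $\phi\in C_c^\infty((\frac12,2))$, with $\sum_{j\in\mathbb Z}\phi(2^{-j}z)^2=1$ for $z>0$;
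- $\psi\in C_c^\infty((\frac18,8))$, equal to $1$ on $[\frac14,4]$;
- a smooth $w>0$ on $\mathbb R$, equal to $z^p$ on $[\frac14,4]$, such that $\ell=w'/w$ is positive and is constant outside a compact set.

On $\mathbb R\times M$ put $L_Y=L_\infty+\psi(L-L_\infty)\psi$. The coefficients of $L_Y-L_\infty$ are $O(1/Y)$ in $C^\infty$, and they remain so after any number of applications of $Y\partial_y$. By (F) and Gårding's inequality,
$$\langle L_Yu,u\rangle\ge c\|u\|_{H^1}^2 .$$

Let $P_Y=wL_Yw$ be the self-adjoint operator defined by its closed form on $\mathcal Q=\{u\in L^2:wu\in H^1\}$. It coincides with $Y^{-2p}H$ on $\{\frac14<z<4\}$. Put
$$m_Y(\tau)=\int\phi(z)^2\,e_x(\tau;P_Y).$$

**Proposition 5.** *$m_Y$ is a symbol of size $Y$.*

*Proof.* Fix $\tau\ge\tau_0/2$ and put $A=\tau^{-2}P_Y$. Set
$$[u]^2=\tau^{-2}\|wu\|_{H^1}^2,\qquad\|u\|_{\mathcal Q}^2=[u]^2+\|u\|^2 .$$
We use the inclusions $\mathcal Q\subset L^2\subset\mathcal Q^*$.

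**Step 1: translation increases $A$.** The translations $(U_su)(y)=u(y+sY)$ are unitary on $L^2$ and preserve $\mathcal Q$. Since $w(z+s)/w(z)=\exp\int_0^s\ell(z+t)\,dt$, the family $A(s)=U_sAU_s^{-1}$ is norm smooth as a map from $\mathcal Q$ to $\mathcal Q^*$. Its derivatives are symmetric and satisfy
$$|\langle A^{(j)}(0)u,u'\rangle|\le C_j[u][u'].$$
Moreover,
$$A'(0)=\tau^{-2}w\big(\ell L_Y+L_Y\ell+[Y\partial_y,L_Y]\big)w .$$
The middle factor equals $2\sqrt\ell\,L_Y\sqrt\ell+O(1/Y)$ as a map $H^1\to H^{-1}$. Hence, for large $Y$,
$$\langle A'(0)u,u\rangle\ge c[u]^2.\tag{5}$$

**Step 2: complex translation.** Let $q=n+1$. Fix an integer $l\ge2q$ and put $J=2l+2$. Define
$$A(s,\kappa)=\sum_{j\le J}\frac{(i\kappa)^j}{j!}A^{(j)}(s),\qquad \phi_{s,\kappa}(z)=\sum_{j\le J}\frac{(i\kappa)^j}{j!}\phi^{(j)}(z+s).$$
Applying $\partial=\partial_\kappa-i\partial_s$ makes the sums telescope. So at $s=0$,
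$$\|\partial A\|_{\mathcal Q\to\mathcal Q^*}+\|\partial\phi_{s,\kappa}\|_\infty\le C\kappa^J.\tag{6}$$

Let $\zeta=t-i\eta$ with $\frac12\le t\le2$ and $0<\eta\le1$, and put $B=A(0,\kappa)-\zeta$. By (5) there is $\kappa_0=\kappa_0(l)>0$ such that, for $0<\kappa\le\kappa_0$,
$$\operatorname{Im}\langle Bu,u\rangle\ge c\kappa[u]^2,\qquad-\operatorname{Re}\langle Bu,u\rangle\ge\tfrac12\|u\|^2-C[u]^2 .$$
Thus $|\langle Bu,u\rangle|\ge c\kappa\|u\|_{\mathcal Q}^2$. By the Lax–Milgram lemma, $R=(A(s,\kappa)-\zeta)^{-1}$ exists at $s=0$, and there
$$\|R\|_{\mathcal Q^*\to\mathcal Q}\le C/\kappa\quad\text{uniformly in }\zeta.\tag{7}$$
The inverse also exists at $\kappa=0$, because $\eta>0$, and it exists for other $s$ by conjugation. For fixed $\zeta$ it is therefore norm smooth in $(s,\kappa)$, up to $\kappa=0$.

**Step 3: trace norms.** Let $f$ be a smooth function of $z$ with compact support in $(\frac14,4)$. Multiplication by $f$ has norm $O(1)$ from $\mathcal Q$ to $L^2$. If $\|fu\|\ge\epsilon\|u\|_{\mathcal Q}$, then $\|fu\|_{H^1}\le C(\tau/\epsilon)\|fu\|$.

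Cover the support of $f$ by $O(Y)$ slabs of length one and use Neumann bracketing. This shows that $f:\mathcal Q\to L^2$ has at most $CY(\tau/\epsilon)^n$ singular values $\ge\epsilon$. Since $q>n$, its Schatten norm satisfies $\|f\|_{S_q}^q\le CY\tau^n$.

Let $f_1$ be another such function, equal to $1$ near $\operatorname{supp}f$. The commutator $[A(s,\kappa),f]$ has norm $O(1)$ from $L^2$ to $\mathcal Q^*$, and
$$fR^{j+1}=(f_1R)\Big(f\,(f_1R^j)+[A(s,\kappa),f]\,(f_1R^j)R\Big).\tag{8}$$
Put $\Gamma=1+\|R\|$. By induction and Hölder's inequality,
$$\|fR^j\|_{S_{q/j}}\le C(Y\tau^n)^{j/q}\Gamma^{2j}\qquad(1\le j\le q).$$
The same argument applies to $R^*$. Hence
$$\|fR^j\|_{S_1(\mathcal Q^*,L^2)}+\|R^jf\|_{S_1(L^2,\mathcal Q)}\le CY\tau^n\Gamma^{2j}\qquad(j\ge q).\tag{9}$$
Iterating (8) with fixed auxiliary cutoffs also shows that $\phi_{s,\kappa}R^q$ is smooth in trace norm, for $s$ near $0$.

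**Step 4: the trace barely depends on $\kappa$.** Put $\Phi(s,\kappa)=\operatorname{Tr}(\phi_{s,\kappa}R^l\phi_{s,\kappa})$. Changing $s$ conjugates the operator by $U_s$. So $\partial_s\Phi=0$, and hence $\partial_\kappa\Phi=\partial\Phi$.

By the Leibniz rule, $\partial\Phi$ is the sum of two traces containing $\partial\phi_{s,\kappa}$ and of the traces
$$-\operatorname{Tr}\big(\phi_{s,\kappa}R^j(\partial A)R^{l+1-j}\phi_{s,\kappa}\big),\qquad1\le j\le l .$$
Each term contains a factor to which (9) applies, because $l\ge2q$. By (6), (7) and (9),
$$|\partial_\kappa\Phi(0,\kappa)|\le CY\tau^n\kappa^{J-2l-2}=CY\tau^n,\qquad|\Phi(0,\kappa_0)|\le CY\tau^n .$$
Therefore $|\Phi(0,0)|\le C_lY\tau^n$, uniformly in $\zeta$.

**Step 5: conclusion.** Define a measure by $\mu(I)=\operatorname{Tr}(\phi1_I(A)\phi)$. Step 3 with $\kappa=0$ and $\zeta=-1$ gives $\int(1+t')^{-q}d\mu(t')\le CY\tau^n$. Step 4 says that
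$$\Big|\int(t'-t+i\eta)^{-l}\,d\mu(t')\Big|\le C_lY\tau^n .$$
As $\eta\downarrow0$, the imaginary part of this integral tends to $-\pi\mu^{(l-1)}/(l-1)!$ in the sense of distributions. So all sufficiently high derivatives of $\mu$ are $O(Y\tau^n)$ on $(\frac12,2)$. The mass of $\mu$ on $[0,2]$ obeys the same bound.

By interpolation, $\mu$ has a smooth density on $(\frac12,2)$, each derivative of which is $O(Y\tau^n)$. Since $m_Y(\tau\sqrt t)=\mu([0,t])$, the proposition follows. ∎

## 4. The contribution of one block

Define
$$\mathcal N(\tau)=\int_{[0,1]\times M}e_x(\tau;L_\infty).$$
By the Fourier transform in $y$, for $\tau>0$ this equals $\frac1{2\pi}\int\operatorname{Tr}1_{[0,\tau^2]}(L_\infty(\xi))\,d\xi$. Put
$$N_Y(\tau)=\int\phi(z)^2e_x(\tau;Y^{-2p}H),\qquad m^\infty_Y(\tau)=Y\int\phi(z)^2\,\mathcal N(\tau z^{-p})\,dz,$$
$$v_Y=Y^{np}\int\phi(z)^2\big(d\mathrm{vol}_g-y^{-np}d\mathrm{vol}_{g_\infty}\big)=O(1).$$

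**Proposition 6.** *For every $\epsilon>0$, uniformly for large $Y$ and $\tau\ge\tau_0$,*
$$N_Y(\tau)=m_Y^\infty(\tau)+Wv_Y\tau^n+O(\tau^{n-1}+Y^\epsilon).$$

*Proof.* The operators $P_Y$ and $Y^{-2p}H$ agree up to distance $cY$ from $\operatorname{supp}\phi$, measured in the metric $Y^{2p}g$. By (3) and (W1), Lemma 4(ii) applies with $T$ a small multiple of $Y$. It gives
$$N_Y(\tau)=m_Y(\tau)+O(\tau^{n-1}).$$

It remains to estimate $D=m_Y-m_Y^\infty$. On $\mathcal N(\tau z^{-p})$, the operator $\tau\partial_\tau$ acts as $-p^{-1}z\partial_z$. Integration by parts shows that $m_Y^\infty$ is a symbol of size $Y$, and hence so is $D$.

For a point $x$, let $P^x$ be the constant multiple $z(x)^{2p}L_\infty$ of $L_\infty$. Then
$$D(\tau)=\int\phi(z)^2\big(e_x(\tau;P_Y)-e_x(\tau;P^x)\big).$$
Choose $0<\delta\le\frac12$ with $(4n+5)\delta\le\epsilon$.

**Case $\tau\ge Y^\delta$.** At $x$, the coefficients of $P_Y$ and $P^x$ differ by $O(1/Y)$, as do all their derivatives. The region of integration has volume $O(Y)$. So (W2) gives
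$$\rho_{t_0}*D(\tau)=Wv_Y\tau^n+O(\tau^{n-2})+O(Y\tau^{n-2J}).$$
By Lemma 4(i), $D-\rho_{t_0}*D=O(Y\tau^{n-K})$. Since $Y\le\tau^{1/\delta}$, taking $J$ and $K$ large gives $D(\tau)=Wv_Y\tau^n+O(\tau^{n-2})$.

**Case $\tau\le T:=Y^\delta$.** By Lemma 4(i), $D-\rho_T*D=O(1)$. Also $v_Y\tau^n=O(Y^\epsilon)$. It therefore suffices to prove, for $F=\rho_T*1_{[-\tau,\tau]}$ and $x\in\operatorname{supp}\phi$, that
$$\big|F(\sqrt{P_Y})(x,x)-F(\sqrt{P^x})(x,x)\big|\le CT^{4n+5}/Y.\tag{10}$$

Let $\chi(y)$ be a cutoff with bounded derivatives, equal to $1$ for $|y-y(x)|\le C_0T$ and supported in $|y-y(x)|\le2C_0T$. If $C_0$ is a large constant, (W1) lets us replace $P_Y$ in (10) by
$$\tilde P=P^x+\chi(P_Y-P^x)\chi .$$
The coefficients of $\tilde P-P^x$ are $O(T/Y)$ in $C^\infty$ on the whole cylinder. Both operators are thus positive and uniformly elliptic. For each fixed integer $s$,
$$\|(1+\tilde P)^{-n}-(1+P^x)^{-n}\|_{H^s\to H^{s+2n}}\le CT/Y .$$
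Duhamel's formula gives
$$\|\cos t\sqrt{\tilde P}-\cos t\sqrt{P^x}\|_{H^2\to L^2}\le Ct^2\,T/Y .$$

The function $G(\sigma)=(1+\sigma^2)^{2n}F(\sigma)$ satisfies $|G|\le CT^{4n}$, $|\hat G|\le CT^{4n+1}$ and $\operatorname{supp}\hat G\subset[-T,T]$. Hence
$$\|G(\sqrt{\tilde P})-G(\sqrt{P^x})\|_{H^2\to L^2}\le CT^{4n+5}/Y .$$
Now write $F(\sqrt P)=(1+P)^{-n}G(\sqrt P)(1+P)^{-n}$. It follows that $F(\sqrt{\tilde P})-F(\sqrt{P^x})$ has norm $O(T^{4n+5}/Y)$ from $H^{2-2n}$ to $H^{2n}$. Since $2n-2>n/2$, Sobolev embedding gives (10). ∎

## 5. The far end

In this section $H$ is admissible, but (F) is not assumed. Given $c_1>0$, let $\nu(Y)$ be the supremum of the dimensions of subspaces of $C_c^\infty(\{y>Y\})$ on which $\langle Hu,u\rangle\le c_1Y^{2p}\|u\|^2$.

**Lemma 7.** *Suppose $\nu(Y)<\infty$ for all large $Y$. Then $H$ has discrete spectrum. If $Y$ is large and $c_1Y^{2p}\ge4\Lambda^2$, then*
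$$\int_{y\ge2Y}e_x(\Lambda;H)\le\nu(Y)+C/Y .$$

*Proof.* Let $H_Y$ be the Friedrichs extension on $\{y>Y\}$, and let $\Pi=1_{[0,c_1Y^{2p}/2]}(H_Y)$. By min–max, $\operatorname{rank}\Pi\le\nu(Y)$. Removing a compact set does not change the bottom of the essential spectrum, by IMS localisation and Rellich's lemma. Letting $Y\to\infty$ proves discreteness.

Let $u_j$ be orthonormal eigensections of $H$ with eigenvalues $\lambda_j\le\Lambda^2$. Let $\chi=\chi(y/Y)$ take values in $[0,1]$, vanish near $\{y\le Y\}$, and equal $1$ for $y\ge2Y$. Then $\chi u_j\in\operatorname{dom}H_Y$ and
$$(H_Y-\lambda_j)\chi u_j=[H,\chi]u_j .$$
Interior elliptic estimates for $Y^{-2p}H$ bound the norm of the right side by $CY^{2p-1}\|u_j\|_{L^2(S)}$, where $S=\{Y/2\le y\le4Y\}$. Hence
$$\|(1-\Pi)\chi u_j\|\le CY^{-1}\|u_j\|_{L^2(S)} .$$
By (W2) for $Y^{-2p}H$, we have $\sum_j\|u_j\|^2_{L^2(S)}\le CY$. Finally, $\sum_j\|\Pi\chi u_j\|^2\le\operatorname{rank}\Pi$. Adding the two contributions proves the bound. ∎

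## 6. Proof of Theorem 3

**Lemma 8.** *Under (F), $Z(s)-nWv/(s-n)$ extends holomorphically to $\operatorname{Re}s>n-2$, with polynomial growth on closed vertical strips.*

*Proof.* The function $\gamma(s)=1_{s>0}-\int_{-\infty}^s\rho_{t_0}$ is odd and rapidly decreasing, and
$$\mathcal N-\rho_{t_0}*\mathcal N=(\gamma*\mathcal N)'.$$
By (W2) and $\int\gamma=0$, we have $\gamma*\mathcal N=O(\tau^{n-1})$. Also $\rho_{t_0}*\mathcal N=Wv\tau^n+O(\tau^{n-2})$. Therefore
$$S(\tau):=\int_1^\tau(\mathcal N(\sigma)-Wv\sigma^n)\,d\sigma=O(\tau^{n-1}).$$
For $\operatorname{Re}s>n$,
$$\frac{Z(s)}s=\int_0^\infty\mathcal N(\tau)\tau^{-s-1}d\tau=\int_0^1\mathcal N(\tau)\tau^{-s-1}d\tau+\frac{Wv}{s-n}+(s+1)\int_1^\infty S(\tau)\tau^{-s-2}d\tau .$$
Since $\mathcal N$ vanishes near $0$, this proves the lemma. ∎

By (F) and Gårding's inequality, $\langle Hu,u\rangle\ge c\|y^pu\|^2$ for $u$ supported far out. So we can fix $0<c_1<\inf\operatorname{spec}L_\infty$ such that $\nu(Y)=0$ for large $Y$. By Lemma 7 the spectrum is discrete.

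**Summing the blocks.** Fix a large $Y_1$, and let $Y$ run over the numbers $2^jY_1$, $j\ge0$. Put $\theta(y)=\sum_Y\phi(y/Y)^2$. This function is $0$ for $y\le Y_1/2$ and $1$ for $y\ge Y_1$. With $\Lambda=\sqrt\lambda$,
$$N(\lambda)=\int(1-\theta)\,e_x(\Lambda;H)+\sum_YN_Y(\Lambda Y^{-p}).\tag{11}$$
By (W2), the first term is $W\Lambda^n\int(1-\theta)\,d\mathrm{vol}_g+E(\Lambda)$, with $E(\Lambda)=O(\Lambda^{n-1})$.

Let $Y_*$ be the first $Y$ with $c_1(Y/2)^{2p}\ge4\Lambda^2$. For large $\Lambda$ we have $Y_*\asymp\Lambda^{1/p}$.

For $Y\le Y_*$ we have $\Lambda Y^{-p}\ge\tau_0:=4^{-p}\sqrt{c_1}/2$. We apply Proposition 6 with $\epsilon=p/2$ to these blocks. The errors form two geometric series.

The blocks with $Y>Y_*$ contribute $O(1)$ to (11), by Lemma 7. For them $m_Y^\infty(\Lambda Y^{-p})=0$, and $\sum_{Y>Y_*}|v_Y|(\Lambda Y^{-p})^n=O(1)$. Altogether,
$$N(\lambda)=I(\Lambda)+WV_1\Lambda^n+E(\Lambda)+O\big(Y_1^{-p(n-1)}\Lambda^{n-1}+\Lambda^{1/2}\big).\tag{12}$$
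The implied constant is independent of $Y_1$, and
$$I(\Lambda)=\int_0^\infty\theta(y)\,\mathcal N(\Lambda y^{-p})\,dy,\qquad V_1=\lim_{R\to\infty}\Big(\operatorname{vol}_g\{y\le R\}-v\int_0^R\theta\,y^{-np}dy\Big).$$

**Evaluating $I$.** For $\operatorname{Re}s>1/p$ and any $R\ge Y_1$, put
$$\Theta(s)=\int_0^\infty\theta\,y^{-ps}dy=\frac1{ps-1}\int_0^\infty\theta'\,y^{1-ps}dy=\int_0^R\theta\,y^{-ps}dy+\frac{R^{1-ps}}{ps-1}.$$
The second expression shows that $\Theta$ is meromorphic and decreases rapidly on vertical strips. Its only pole is at $s=1/p$, with residue $1/p$. The third expression shows that $V_1=V-v\Theta_0$, where $\Theta_0$ is the constant Laurent coefficient of $\Theta$ at $s=n$.

Mellin inversion gives, for large $\sigma$,
$$I(\Lambda)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}\frac{Z(s)\Theta(s)}s\,\Lambda^s\,ds .$$
Move the contour to $\operatorname{Re}s=\sigma_0\in(n-2,n-1)$, choosing $\sigma_0>1/p$ if $1/p<n-1$. By Lemma 8 the new integral is $O(\Lambda^{\sigma_0})$.

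If $p\neq1/n$, the residues are $Wv\Theta_0\Lambda^n$ and, when $1/p\ge n-1$, also $Z(1/p)\Lambda^{1/p}$. If $p=1/n$, there is one double pole, with residue
$$\Lambda^n\big(nWv\log\Lambda-Wv+Z_0+Wv\Theta_0\big).$$
On substituting into (12), the terms containing $\Theta_0$ cancel. Let $\mathcal M(\lambda)$ denote the explicit terms in (1) or (2). We obtain
$$|N(\lambda)-\mathcal M(\lambda)|\le|E(\Lambda)|+CY_1^{-p(n-1)}\Lambda^{n-1}+o(\Lambda^{n-1}),\tag{13}$$
with $C$ independent of $Y_1$. This proves Theorem 3. ∎

## 7. Proof of Theorem 1

**Admissibility.** On $j$-forms there is a bundle map $S_j$ that is unitary from $L^2(g_0)$ to $L^2(g_\infty)$, is smooth in $1/y$, and equals the identity at $1/y=0$. Then $U_j=y^{p(j-n/2)}S_j$ is unitary from $L^2(g)$ to $L^2(g_\infty)$.

Conjugation by a power of $y$ changes $\partial_y$ only by a multiple of $1/y$. Hence $U_{j+1}dU_j^{-1}=y^p\tilde d$, where $\tilde d$ is a cusp operator with limit $d$. So $\Delta_k$ is admissible, and $L_\infty$ is the Hodge Laplacian of $g_\infty$.

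**A homotopy formula.** Let $h_0$ be the value of $h$ at $1/y=0$, and put $\bar g=y^{-2p}(dy^2+h_0)$. On the end, $g$ and $\bar g$ define equivalent $L^2$ norms.

Let $\Pi_0$ be the harmonic projection of $(M,h_0)$, and let $K=\delta_M\Delta_M^{-1}(1-\Pi_0)$. Extend $\Pi_0$ componentwise to the end, and put $K(u_0+dy\wedge u_1)=Ku_0-dy\wedge Ku_1$. Then
$$u=dKu+Kdu+\Pi_0u,\qquad\|Ku\|\le C\|y^{-p}u\|.\tag{14}$$
The factor $y^{-p}$ appears because $K$ lowers the degree by one.

Suppose a $k$-form $u\in C_c^\infty(\{y>Y\})$ can be written with compactly supported smooth forms as
$$u=d\omega+u',\qquad\|\omega\|\le CY^{-p}\|u\|,\qquad\|u'\|\le CY^{-p}\|du\|.\tag{15}$$
Then $\|u\|_g^2=\langle\omega,\delta_gu\rangle_g+\langle u',u\rangle_g$, and so
$$\langle\Delta_ku,u\rangle\ge cY^{2p}\|u\|^2.\tag{16}$$

**Part (a).** Here $\Pi_0=0$ on $k$-forms, so (14) gives (15). The same argument on the whole cylinder, with $g_\infty$ in place of $g$ and with $p=0$, gives (F). (This is also contained in [GM, Proposition 3.1].) Now apply Theorem 3.

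**Part (b).** We first show that $\nu(Y)=O(Y)$ for small $c_1$. Write
$$\Pi_0u=\sum f_i(y)\,\eta_i+\sum\tilde f_j(y)\,dy\wedge\tilde\eta_j,$$
using orthonormal bases of harmonic forms on $M$. Put $F_j(y)=\int_Y^y\tilde f_j$.

Require that $\int\tilde f_j=0$ for all $j$. Require also that all $f_i$ and $F_j$ vanish at the points $y>Y$ where $t:=Y^py^{1-p}$ is an integer. Since $p>1$, we have $0<t<Y$, so these are $O(Y)$ linear conditions on $u$.

We claim that each of these functions $F$, with its harmonic form $\eta$, satisfies
$$\|F\eta\|_{\bar g}\le CY^{-p}\|d(F\eta)\|_{\bar g}.$$
Since $|dt|_{\bar g}=(p-1)Y^p$, the claim reads
$$\int|F|^2t^\gamma dt\le C\int|\partial_tF|^2t^\gamma dt,$$
where $\gamma$ depends only on $n$, $p$ and $\deg\eta$. On $[m,m+1]$ with $m\ge1$, this is Poincaré's inequality. On $[0,1]$, choose a non-zero $\gamma'\in\{\gamma,\gamma+1\}$. Since $F$ vanishes near $0$ and at $1$, integration by parts and Cauchy–Schwarz give
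$$\int_0^1|F|^2t^{\gamma'-1}dt\le\frac4{\gamma'^2}\int_0^1|\partial_tF|^2t^{\gamma'+1}dt .$$
This suffices, because $\gamma'-1\le\gamma\le\gamma'+1$.

Now $d\sum f_i\eta_i=\Pi_0du$, and $\Pi_0$ is a $\bar g$-orthogonal projection. So (15) holds with $\omega=Ku+\sum F_j\tilde\eta_j$ and $u'=Kdu+\sum f_i\eta_i$. Thus (16) holds on a subspace of codimension $O(Y)$, which gives $\nu(Y)=O(Y)$.

By Lemma 7 the spectrum is discrete, and the blocks $Y>Y_*$ contribute $O(\Lambda^{1/p})$ to (11). Their Weyl term is also $O(\Lambda^nY_*^{1-np})=O(\Lambda^{1/p})$. For $Y\le Y_*$, (W2) gives
$$N_Y(\Lambda Y^{-p})=W\Lambda^n\int\phi(y/Y)^2d\mathrm{vol}_g+O(Y^{1-p(n-1)}\Lambda^{n-1}).$$
Since $p(n-1)>1$, the total error is $O(\Lambda^{n-1})$.

**Part (c).** The argument is an instance of the quasi-isometry invariance of discreteness; compare [BL]. Let $p\le1$, and let $\eta\ne0$ be a harmonic form on $M$ of degree $k$ or $k-1$. Define $t$ by $dt=y^{-p}dy$, and fix a non-zero $f\in C_c^\infty((0,1))$.

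Let $u_j$ be the $\bar g$-normalisation of $f(t-j)\eta$ or of $f(t-j)\,dt\wedge\eta$, according to the degree of $\eta$. Then $u_j\to0$ weakly. Since $\partial_t\log y=y^{p-1}$ is bounded, $du_j$ and $\delta_{\bar g}u_j$ are bounded in $L^2$.

Define $u_j'$ by $\langle\cdot,u_j'\rangle_g=\langle\cdot,u_j\rangle_{\bar g}$. Then $\langle u_j,u_j'\rangle_g=1$ and $\langle\cdot,\delta_gu_j'\rangle_g=\langle\cdot,\delta_{\bar g}u_j\rangle_{\bar g}$. So $u'_j$ and $\delta_gu'_j$ are bounded.

Since $g$ is complete, $G=\Delta^{-1}1_{(\mu,\infty)}(\Delta)$ commutes with $d$ and $\delta$, and $\|\delta G\|\le\mu^{-1/2}$. Hence
$$|\langle1_{(\mu,\infty)}(\Delta)u_j,u_j'\rangle|=|\langle\delta G\,du_j,u_j'\rangle+\langle\delta Gu_j,\delta u_j'\rangle|\le C\mu^{-1/2}.$$
If $\Delta_k$ had discrete spectrum, the left side would tend to $1$ as $j\to\infty$, for every $\mu$. This is a contradiction. ∎

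## 8. Proof of Theorem 2

**Part (a).** We use two facts about the unit sphere $S^n$ [IT]. First, $\Delta_k=-\sum_{i<j\le n+1}\mathcal L_{ij}^2$, where the $\mathcal L_{ij}$ are the Lie derivatives along the coordinate rotations. Second, the non-zero eigenvalues have the form $(l+k)(l+n-k+1)$ or $(l+k+1)(l+n-k)$, with $l\ge0$ an integer.

By the second fact and Weyl's law, there are arbitrarily large eigenvalues $\lambda$ whose eigenspace $\mathcal E$ has dimension at least $c\lambda^{(n-1)/2}$.

The operator $\Omega=-\sum_{i<j\le n}\mathcal L_{ij}^2$ preserves $\mathcal E$ and satisfies $0\le\Omega\le\lambda$ there. By symmetry, its trace on $\mathcal E$ is $\frac{n-1}{n+1}\lambda\dim\mathcal E\ge\frac13\lambda\dim\mathcal E$. So the spectral subspace $\mathcal E'\subset\mathcal E$ on which $\Omega\ge\lambda/6$ has dimension at least $\frac16\dim\mathcal E$.

Let $B_\epsilon$ be the ball of radius $\epsilon$ about the north pole. Let $u\in\mathcal E'$, and let $\chi$ be a radial cutoff supported in $B_{4\epsilon}$. The rotations in $\Omega$ commute with $\chi$ and vanish at the pole. Therefore
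$$\tfrac\lambda6\|\chi u\|^2\le\langle\Omega\chi u,\chi u\rangle\le C\epsilon^2\langle\Delta\chi u,\chi u\rangle+C\|\chi u\|^2 .$$
Also $\langle\Delta\chi u,\chi u\rangle=\lambda\|\chi u\|^2+\||d\chi|u\|^2$. For a small fixed $\epsilon$ and large $\lambda$, it follows that
$$\lambda\|\chi u\|^2\le C\||d\chi|u\|^2 .$$
Iterating with nested cutoffs gives $\|u\|_{L^2(B_{3\epsilon})}\le C_K\lambda^{-K}\|u\|$ for every $K$. By elliptic estimates the same bound holds in $H^1(B_{2\epsilon})$.

The set $S^n\setminus B_\epsilon$ is a closed disc. So we can change $g$ in the given ball so that $X$ contains an isometric copy of it. Cutting off the elements of $\mathcal E'$ inside $B_{2\epsilon}$ produces a space of forms on $X$, of dimension at least $c\lambda^{(n-1)/2}$, on which
$$\|(\Delta_k-\lambda)u\|\le C_K\lambda^{-K}\|u\| .$$
Hence at least that many eigenvalues lie within $C_K\lambda^{-K}$ of $\lambda$. For large $K$, the explicit terms of Theorem 1 vary by $o(1)$ on this interval. So the remainder is not $o(\lambda^{(n-1)/2})$.

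**Part (b).** By (13), it suffices to show that $E(\Lambda)=o(\Lambda^{n-1})$ for each fixed $Y_1$, and then let $Y_1\to\infty$. This is the localised Duistermaat–Guillemin argument ([DG], [Hö, §29.1]), which we recall. Put $\chi=1-\theta$ and $f(\Lambda)=\int\chi\,e_x(\Lambda;\Delta_k)$. We claim that
$$(\gamma*f)'(\Lambda)=o(\Lambda^{n-1})\qquad\text{whenever }\hat\gamma\in C_c^\infty(\mathbb R\setminus0).\tag{17}$$

By completeness and (W1), we may work on a closed manifold that contains a large neighbourhood of $\operatorname{supp}\chi$. Let $(\lambda_j,u_j)$ be its eigenvalues and eigenforms. The unit covectors over $\operatorname{supp}\chi$ that have a period in $\operatorname{supp}\hat\gamma$ form a compact null set. Choose a pseudodifferential operator $B$ of order $0$ that is microlocally the identity near this set, with $\|\sigma(B)\|_{L^2(S^*)}\le\epsilon$.

By propagation of singularities, $\operatorname{Tr}((1-B)\chi e^{-it\sqrt{\Delta_k}})$ is smooth near $\operatorname{supp}\hat\gamma$. Hence
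$$(\gamma*f)'(\Lambda)=\sum_j\gamma(\Lambda-\sqrt{\lambda_j})\langle B\chi u_j,u_j\rangle+O(\Lambda^{-\infty}).$$
The standard short-time microlocal Weyl bound states that, for any $B'$ of order $0$,
$$\sum_{|\sqrt{\lambda_j}-\Lambda|\le1}\|B'u_j\|^2\le C\|\sigma(B')\|_{L^2(S^*)}^2\Lambda^{n-1}+C_{B'}\Lambda^{n-2}.$$
Apply it with $B'=B\chi$ and with $B'=1$, and use Cauchy–Schwarz. This gives $\limsup\Lambda^{1-n}|(\gamma*f)'|\le C\epsilon$, which proves (17).

Now $\rho_T-\rho_{t_0}$ is the derivative of a function $\gamma$ as in (17). So by (W2),
$$\rho_T*f=W\Lambda^n\int\chi\,d\mathrm{vol}_g+o(\Lambda^{n-1}).$$
We may also apply (17) to $\gamma=\beta_T-\beta_T*\rho_{t_0}$. Since $(\rho_{t_0}*f)'=O(\langle\Lambda\rangle^{n-1})$, this gives $\limsup\Lambda^{1-n}(\beta_T*f)'\le C$, with $C$ independent of $T$. By (4), $\limsup\Lambda^{1-n}|E(\Lambda)|\le C/T$ for every $T$. ∎
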